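# A short proof of the Fawzi–Fermé formula for non-signaling multiple-access coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fawzi and Fermé proved that the relaxed non-signaling capacity region of a multiple-access channel is given by the Ahlswede–Liao formula with dependent inputs allowed. We prove this in about a page, using Markov's inequality for achievability and Jensen's inequality for the converse. We also replace their computer calculation for the binary adder channel by a proof by hand. This raises their zero-error non-signaling sum-rate from $\frac14\log_2 72$ to the optimal value $\log_2 3$.

## 1. Statements and previous work

### Definitions

Alphabets are finite, rates are nonnegative, and logarithms are to base 2. Let $W(y|x)$ be a channel with input $x=(x_1,x_2)\in\mathcal X_1\times\mathcal X_2$, and let $W^n$ denote $n$ independent uses of it. Sender $i$ has a message $m_i\in\{1,\dots,k_i\}$.

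A *non-signaling box* is a conditional law $Q(x_1,x_2,\hat m\mid m_1,m_2,y)$, where $\hat m=(\hat m_1,\hat m_2)$ is the receiver's guess, such that $\sum_{x_i}Q$ does not depend on $m_i$ for $i=1,2$, and $\sum_{\hat m}Q$ does not depend on $y$. The best success probability of such a box is
$$\mathrm S^{\mathrm{NS}}(W,k_1,k_2)=\max_Q\ \frac1{k_1k_2}\sum_{m,x,y}W(y|x)\,Q(x,m\mid m,y).$$

Fawzi and Fermé [1] define the *relaxed* success probability $\mathrm S^{\overline{\mathrm{NS}}}(W,k_1,k_2)$ as the maximum of $\frac1{k_1k_2}\sum_{x,y}W(y|x)r_{x,y}$ subject to
$$0\le r_{x,y}\le p_x,\qquad \sum_xp_x=k_1k_2,\qquad \sum_xr_{x,y}\le1,\qquad k_i\sum_{x_i}r_{x,y}\le\sum_{x_i}p_x\quad(i=1,2).$$

In either model, a pair $R=(R_1,R_2)$ is *achievable* if the success probability for $W^n$ with $k_i=\lceil2^{nR_i}\rceil$ tends to 1. It is *achievable with zero error* if this probability equals 1 for all large $n$. As in [1], $\mathcal C^{\mathrm{NS}}(W)$ is the closure of the set of pairs achievable with boxes, and $\mathcal C^{\overline{\mathrm{NS}}}(W)$ is the closed convex hull of the set of pairs achievable in the relaxed model.

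Throughout, $S$ ranges over the three nonempty subsets of $\{1,2\}$. Put $k_S=\prod_{i\in S}k_i$ and $R_S=\sum_{i\in S}R_i$. For any law $P$ on $\mathcal X_1\times\mathcal X_2$ and $(X,Y)\sim P(x)W(y|x)$, put
$$I_S(P)=I(X_S;Y\mid X_{S^c}).$$
These three numbers are $I(X_1;Y|X_2)$, $I(X_2;Y|X_1)$ and $I(X_1X_2;Y)$. Define
$$\mathcal R(W)=\{R:\ \text{there is a }P\text{ with }R_S\le I_S(P)\text{ for all }S\}.$$

### Results

The main theorem of [1] is the following single-letter formula. We use the numbering of the arXiv version.

**Theorem 1** ([1, Theorem 5.5]). *For every $W$, the set $\mathcal R(W)$ is compact and convex, and it is the closure of the set of pairs achievable in the relaxed model. In particular, $\mathcal C^{\overline{\mathrm{NS}}}(W)=\mathcal R(W)$.*

In [1] the region is written as the closed convex hull of the pairs satisfying the strict inequalities. This is the same set, with the usual convention that $R_S=0$ is allowed when $I_S(P)=0$.

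The other headline result of [1] concerns the binary adder channel $y=x_1+x_2$, whose unassisted sum-capacity is $3/2$ [3]. By [1, Theorem 4.2], the pair $(\frac18\log72,\frac18\log72)$, which has sum greater than $3/2$, lies in the zero-error non-signaling capacity region. Since $72<3^4$, the following is stronger.

**Theorem 2.** *On the binary adder channel, every pair $(\rho,\rho)$ with $\rho<\frac12\log3$ is achievable with zero error by non-signaling boxes. The zero-error non-signaling sum-capacity is exactly $\log3$.*

### Previous proofs

The converse of Theorem 1 in [1] (Lemmas 5.8–5.11 and Proposition 5.12) bounds optimal hypothesis-testing errors and converts them to mutual informations by data processing. It then single-letterizes using chain rules and a conditional-independence lemma. Finally it introduces and eliminates a time-sharing variable.

The achievability proof (Definition 5.14 to Proposition 5.17) uses eight kinds of typical sets and two tolerance parameters. It needs upper and lower bounds on the sizes of these sets, including a uniform lower bound for conditional typical sets.

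Yao and Jafar [2] recently proved that $\mathcal C^{\mathrm{NS}}(W)=\mathcal R(W)$, along with the analogue for any number of senders. This settled the main open problem of [1]. By their account, their converse essentially follows that of [1]. Their achievability proof constructs an actual box, which is more than Theorem 1 requires.

For the adder channel, the theorem of [2] gives sum-capacity $\log3$ with *vanishing* error. The best previous *zero-error* rate I know of is the one in [1]. Its proof solves a linear program with 226,911 variables and 383,103 constraints numerically.

### What is new

* **A shorter proof of Theorem 1**, contained entirely in Section 2. Both directions come from one likelihood ratio. There are no typical sets, data processing, chain-rule expansions or time-sharing variables, and no coding theorem is quoted. Markov's inequality gives the constraints of the linear program exactly, at every block length. In the converse, single-letterization is just linearity of expectation.
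* **Theorem 2**, proved without a computer in Sections 3 and 4. Its lemma also gives a one-shot comparison between the two models, from which the two-sender theorem of [2] follows.

The tools of Section 2 are classical. Threshold tests go back to Feinstein and Shannon [4], and Han [5] used them for multiple-access channels. Viewing a code as a test against an auxiliary channel is the approach of [6, 7], also used in [1]. The Jensen step is the easy half of the Donsker–Varadhan variational formula.

## 2. Proof of Theorem 1

**Relaxed codes.** Substitute $p_x=k_1k_2\,\mu(x)$ and $r_{x,y}=p_x\,t(x,y)$. A feasible point of the relaxed program becomes a law $\mu$ and a function $t$ with values in $[0,1]$ such that, for $X\sim\mu$,
$$\mathbb E\big[t(X,y)\mid X_{S^c}\big]\le \frac1{k_S}\qquad\text{for every fixed }y\text{ and every }S.\tag{1}$$
We call $(\mu,t)$ a *relaxed code*. Its success probability is $s=\mathbb E\,t(X,Y)$, where $Y$ is the channel output on input $X$.

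**The likelihood ratio.** Given a single-letter input law $P$, average out the senders in $S$:
$$V_S(y|x)=\mathbb E_P\big[W(y|X)\mid X_{S^c}=x_{S^c}\big].$$
If the conditioning event has probability zero, use the uniform law. Then $V_S$ is a channel that depends on $x$ only through $x_{S^c}$. By the definition of conditional mutual information,
$$I_S(P)=\mathbb E\log\frac{W(Y|X)}{V_S(Y|X)}\qquad\text{for }(X,Y)\sim P(x)W(y|x).\tag{2}$$
Bold letters denote words of length $n$. For a random input $\mathbf X$ to $W^n$ with output $\mathbf Y$, write
$$L_S=\frac{W^n(\mathbf Y|\mathbf X)}{V_S^n(\mathbf Y|\mathbf X)}.$$

**Achievability.** Suppose $R_S\le I_S(P)$ for all $S$. Fix $0<\lambda<1$ and let $k_i=\lceil2^{n\lambda R_i}\rceil$. Take $\mu=P^n$ and
$$t(\mathbf x,\mathbf y)=\mathbf 1\big\{\,W^n(\mathbf y|\mathbf x)\ge k_S\,V_S^n(\mathbf y|\mathbf x)>0\ \text{ for all }S\,\big\}.$$
The letters of $\mathbf X$ are independent, so for fixed $\mathbf y$ the conditional mean of $W^n(\mathbf y|\mathbf X)$ given $\mathbf X_{S^c}$ is $V_S^n(\mathbf y|\mathbf X)$. Markov's inequality therefore gives (1).

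The success probability is $\Pr[L_S\ge k_S\text{ for all }S]$. By (2), $\log L_S$ is a sum of $n$ bounded i.i.d. terms with mean $I_S(P)$, while $\log k_S\le n\lambda I_S(P)+2$. If $I_S(P)>0$, the law of large numbers gives $\Pr[L_S\ge k_S]\to1$. If $I_S(P)=0$, then $k_S=1$ and $L_S=1$ almost surely. Hence $\lambda R$ is achievable, and we may let $\lambda\to1$.

**Converse.** Let $(\mu,t)$ be any relaxed code for $W^n$, with success probability $s$, and let $\mathbf X\sim\mu$. Define $V_S$ using the *average* $P$ of the $n$ single-letter marginals of $\mu$. The $n$ letter pairs of $(\mathbf X,\mathbf Y)$ then have average law $P(x)W(y|x)$. So $0<L_S<\infty$ almost surely, and by (2) and linearity of expectation,
$$\mathbb E\log L_S=nI_S(P).$$
For $k\ge 1$ and $0\le t\le1$, convexity gives $k^t\le1+kt$. Hence
$$\mathbb E\,\frac{k_S^{\,t(\mathbf X,\mathbf Y)}}{L_S}
\le\sum_{\mathbf y,\mathbf x}\mu(\mathbf x)V_S^n(\mathbf y|\mathbf x)\big(1+k_S\,t(\mathbf x,\mathbf y)\big)
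\le2\sum_{\mathbf y,\mathbf x}\mu(\mathbf x)V_S^n(\mathbf y|\mathbf x)=2.$$
The second inequality follows from (1), because $V_S^n(\mathbf y|\mathbf x)$ depends on $\mathbf x$ only through $\mathbf x_{S^c}$. Jensen's inequality $\mathbb E\log\le\log\mathbb E$ now gives
$$s\log k_S\le nI_S(P)+1\qquad\text{for all }S.$$
So if $R$ is achievable, there are laws $P_n$ and numbers $s_n\to1$ with $s_nR_S\le I_S(P_n)+1/n$ for all $S$. Pass to a convergent subsequence of $(P_n)$. Since each $I_S$ is continuous, $R\in\mathcal R(W)$.

**Compactness and convexity.** In $I_S(P)=H(Y|X_{S^c})-H(Y|X)$, the first term is concave in $P$ and the second is linear. So $\{(P,R):R_S\le I_S(P)\text{ for all }S\}$ is compact and convex, as is its projection $\mathcal R(W)$. ∎

## 3. Relaxed codes and actual boxes

Theorem 1 is now proved. We first recover the outer bound that motivated it in [1].

**Corollary 3** ([1, Corollary 5.13]). $\mathcal C^{\mathrm{NS}}(W)\subseteq\mathcal R(W)$.

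*Proof.* Feed a box a uniform message pair $M$ and a fixed $y$, and call its outputs $X,\hat M$. The law $\mu$ of $X$ does not depend on $y$. Put $t(x,y)=\Pr[\hat M=M\mid X=x]$. By non-signaling, $M_S$ is independent of $(\hat M,X_{S^c})$, so
$$\mathbb E[t(X,y)\mid X_{S^c}]\le\Pr[\hat M_S=M_S\mid X_{S^c}]=1/k_S.$$
Thus $(\mu,t)$ is a relaxed code with the same success probability as the box. Apply Theorem 1. ∎

In the other direction, a relaxed code with enough slack can be realized by a box. For a measure $\nu$ on $\mathcal X_1\times\mathcal X_2$, write $\nu_1,\nu_2$ for its marginals and $|\nu|$ for its mass. Inequalities between measures are pointwise. The four-case form of the box below comes from the symmetrization in [1].

**Lemma 4.** *Let $\mu$ be an input law, let $t(x,y)\in[0,1]$, and let $0<\eta<1$. Suppose that for each $y$ the following hold, with $a=k_1k_2\,t(\cdot,y)\,\mu$ and some function $g(x)\ge0$ that may depend on $y$:*

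* *(a) $|a|\le1$, and $a_i+\mu_i\le\eta k_i\mu_i$ for $i=1,2$.*
* *(b) $g\cdot(f\otimes h)$ has the same marginals as $f\otimes h$, for $f\in\{\mu_1,a_1\}$ and $h\in\{\mu_2,a_2\}$.*
* *(c) $3\eta\,g\cdot(\mu_1\otimes\mu_2)\le(1-t(\cdot,y))\,\mu$.*

*Then $\mathrm S^{\mathrm{NS}}(W,k_1,k_2)\ge\sum_{x,y}\mu(x)W(y|x)t(x,y)$.*

*Proof.* By (a), $\eta k_i\ge1$, so $k_i\ge2$. Fix $y$ and write $f\boxtimes h=g\cdot(f\otimes h)$. By bilinearity, (b) extends to linear combinations of the listed measures. Therefore
$$A=a+(1-|a|)\,\mu_1\boxtimes\mu_2$$
is a probability law with marginals $A_i=a_i+(1-|a|)\mu_i\le\eta k_i\mu_i$. It follows that
$$B_i=\frac{k_i\mu_i-A_i}{k_i-1}$$
is a probability law on $\mathcal X_i$. Define $D$ by
$$A+(k_2-1)\,A_1\boxtimes B_2+(k_1-1)\,B_1\boxtimes A_2+(k_1-1)(k_2-1)\,D=k_1k_2\,\mu.\tag{3}$$
The difference $A-a$ and the second and third terms of (3) are each at most $\eta k_1k_2\,\mu_1\boxtimes\mu_2$. By (c), their sum is at most $k_1k_2\mu-a$, so $D\ge0$. Taking first marginals in (3) and using $k_1\mu_1=A_1+(k_1-1)B_1$ gives $D_1=B_1$. Likewise $D_2=B_2$.

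On inputs $(m,y)$, let the box draw $\hat m$ uniformly and then draw $x$ from the law in this table.

| | $\hat m_2=m_2$ | $\hat m_2\ne m_2$ |
|---|---|---|
| $\hat m_1=m_1$ | $A$ | $A_1\boxtimes B_2$ |
| $\hat m_1\ne m_1$ | $B_1\boxtimes A_2$ | $D$ |

The second marginal is constant in each column and the first marginal is constant in each row, so neither sender can signal. By (3), the law of $x$ is $\mu$ for every $y$, so the receiver cannot signal. Finally,
$$Q(x,m\mid m,y)=\frac{A(x)}{k_1k_2}\ge\mu(x)\,t(x,y),$$
which gives the claimed success probability. ∎

The next corollary is not needed for Theorem 2. It uses Yao and Jafar's idea of mixing the input law with the product of its marginals, and recovers their theorem for two senders.

**Corollary 5.** *If $0<\eta\le\frac13$ and the integers $\ell_i$ satisfy $2/\eta\le\ell_i\le\eta k_i/2$, then*
$$\mathrm S^{\mathrm{NS}}(W,\ell_1,\ell_2)\ge(1-3\eta)\,\mathrm S^{\overline{\mathrm{NS}}}(W,k_1,k_2).$$
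*Consequently $\mathcal C^{\mathrm{NS}}(W)=\mathcal R(W)$.*

*Proof.* Given a relaxed code $(\nu,\tau)$ for $(k_1,k_2)$, define $\mu$ and $t$ by
$$\mu=(1-3\eta)\nu+3\eta\,\nu_1\otimes\nu_2,\qquad t\mu=(1-3\eta)\tau\nu.$$
Then $\mu_i=\nu_i$. Apply Lemma 4 with message sizes $\ell_1,\ell_2$ and $g=1$. Conditions (b) and (c) are immediate. By (1), $|a|\le1$ and
$$a_1+\mu_1\le(\ell_1\ell_2/k_2+1)\,\mu_1\le\eta\ell_1\mu_1.$$
The second marginal is symmetric, so (a) holds. This proves the inequality.

Let $R\in\mathcal R(W)$. If $R_1,R_2>0$, fix $0<\lambda'<\lambda<1$ and apply the inequality to $W^n$ with $\eta=1/n$, $k_i=\lceil2^{n\lambda R_i}\rceil$ and $\ell_i=\lceil2^{n\lambda'R_i}\rceil$. By Section 2, $\lambda'R$ is achievable with boxes.

If instead, say, $R_2=0$, then $R_1\le I(X_1;Y|X_2=x_2)$ for some $x_2$. Sender 2 repeats $x_2$, and Shannon's single-user coding theorem gives every rate below $R_1$ without assistance. In both cases $R\in\mathcal C^{\mathrm{NS}}(W)$. Corollary 3 gives the reverse inclusion. ∎

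## 4. Proof of Theorem 2

Mixing as in Corollary 5 introduces a small error. To avoid it, we choose $g$ in Lemma 4 to vanish wherever $t=1$.

Relabel the channel inputs as $\pm1$, so that the outputs are $0,\pm2$. Let $q$ be a large odd integer, put $n=3q$, and use the channel $n+1$ times. For input words $u,v\in\{\pm1\}^{n+1}$, let $d(u,v)$ count their disagreements in the first $n$ positions.

**The input law.** Put
$$w(u,v)=2^{-\max(d(u,v),\,q)},\qquad Z=\sum_{u,v}w(u,v)=4\sum_{d=0}^n\binom nd2^{\,n-\max(d,q)},\qquad \mu=w/Z.$$
Both marginals of $\mu$ are uniform, so $\mu_i=2^{-n-1}$. In the sum $\sum_d\binom nd2^{n-d}=3^n$, consecutive terms have ratio $(n-d)/(2d+2)$, so the largest term is at $d=q$. Hence $3^n/(n+1)\le Z/4\le3^n$.

Take $k_1=k_2=k=\lfloor\sqrt Z/2\rfloor$. Then $\sqrt Z/4\le k\le\sqrt Z/2$, and so
$$\frac{27^{q/2}}{2\sqrt{n+1}}\le k\le27^{q/2},\qquad \frac w{16}\le k^2\mu\le\frac w4.\tag{4}$$

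**The test.** Let $G$ be the group of four sign changes generated by negating the first $n$ coordinates together and by negating the last coordinate. Put $t((u,v),y)=1$ if $u+v\in Gy$, and $t=0$ otherwise. The true channel output is always accepted. It therefore suffices to check the hypotheses of Lemma 4 to obtain a box with success probability 1.

Set $\eta=4^{q+1}/k$. By (4), $\eta<1$ for large $q$, since $16<27$. Fix $y$, and let $d$ be the number of zeros in its first $n$ positions.

*Condition (a).* An accepted pair $(u,v)$ has at most $2\cdot2^d$ possibilities in the first $n$ positions and two in the last. Each accepted pair has $d(u,v)=d$, so (4) gives $a(u,v)\le\frac14\,2^{-\max(d,q)}$. Hence $|a|\le1$.

Each $u$, and likewise each $v$, belongs to at most $|G|=4$ accepted pairs. So $a_i\le2^{-q}$, and
$$a_i+\mu_i\le2^{1-q}=\eta k\mu_i.$$

*Condition (b).* Define
$$g(u,v)=\begin{cases}4&\text{if }d(u,v)<n/2\ \text{ and }\ |u_{n+1}+v_{n+1}|\ne|y_{n+1}|,\\0&\text{otherwise.}\end{cases}$$
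Since $n$ is odd, for every $(u,v)$ exactly one $\sigma\in G$ has $g(u,\sigma v)=4$. Averaging over $G$ therefore gives $\sum_vg(u,v)h(v)=\sum_vh(v)$ for every $G$-invariant $h$. The same holds with $u$ and $v$ exchanged. The measures $\mu_i$ and $a_i$ are $G$-invariant, because $w$ and $t(\cdot,y)$ are invariant under $(u,v)\mapsto(\sigma u,\sigma v)$. This proves (b).

*Condition (c).* Only pairs with $g=4$ need checking. For these, the last coordinate forces $t=0$, and $w\ge2^{-n/2}$. After multiplication by $k^2$, the left side of (c) equals $12k\,2^{-4q}$, and by (4) the right side is at least $2^{-3q/2}/16$. So (c) holds once
$$192\,k\le32^{q/2}.$$
This is true for large $q$, since $k\le27^{q/2}$.

**Rates.** We now have zero-error boxes with $k$ messages per sender and $n+1$ channel uses, for all large $n\equiv3\pmod6$. By (4), $(\log k)/n\to\frac12\log3$. Discarding messages and leaving up to five channel uses idle both preserve zero error. Hence $(\rho,\rho)$ is achievable with zero error for every $\rho<\frac12\log3$.

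Conversely, the channel has three outputs, so Corollary 3 gives $R_1+R_2\le\log3$ for every achievable pair. ∎
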